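# Sharp step sizes and optimal rates for numerical sieve estimation in ordinary differential equation models with time-varying coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spline least squares estimation of a constant parameter $\beta$ and a $\varrho$-smooth coefficient $\eta(t)$ in a nonlinear, possibly partially observed ordinary differential equation (ODE). The equation is solved by a Runge–Kutta method of order $p$ on a grid that resolves the spline. When the spline degree is matched to $\varrho$, the estimator of $\beta$ is asymptotically linear up to an explicit numerical bias of order $h^p$, where $h$ is the step size. The numerical error is therefore negligible if $h=o(n^{-1/(2p)})$, and this condition cannot be weakened. It halves the exponent of Xue, Miao and Wu (2010) and does not require $\eta$ to have $p$ derivatives. The same estimator attains the minimax rate $n^{-\varrho/(2\varrho+2r+1)}$ for $\eta$, where $r$ is the relative degree of the system. For fully observed systems the results hold for all $\varrho>1/2$ if the equation is affine in $\eta$, and for $\varrho>3/2$ in general. The value $3/2$ is sharp for this estimator.

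## 1. Introduction

Models of viral dynamics, epidemics and drug kinetics often contain a rate that changes over time in an unknown way. We consider
$$X'(t)=F\{t,X(t),\beta,\eta(t)\},\qquad X(0)=x^0(\beta),\qquad 0\le t\le1, \tag{1.1}$$
where $\beta\in\mathbb R^d$ and $\eta:[0,1]\to\mathbb R^m$ are unknown. Put $\theta=(\beta,\eta)$ and $y_\theta=HX$, where $H$ is a known matrix. The data are noisy values of $y_{\theta_0}$ at $n$ times. The nonlinear least squares (NLS) criterion has to be computed from a numerical solution, and the question is how small its step size $h$ must be.

The case of constant parameters is well understood. Qi and Zhao (2010) and Gugushvili and Klaassen (2012) analyze methods that avoid a solver, and Matsuda and Miyatake (2019) model the solver's error. Bhaumik and Ghosal (2017) prove a Bernstein–von Mises theorem for the fourth-order Runge–Kutta method under $h=o(n^{-1/8})$.

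Less is known when a parameter is a function. Chen and Wu (2008) use local smoothing, and Song et al. (2026) give error estimates for learned coefficients. For partial differential equations, Seizilles and Siebel (2026) obtain contraction rates with an approximate forward map. Magra, van der Meulen and van der Vaart (2026) obtain a semiparametric normal limit with the exact map.

The closest work is Xue, Miao and Wu (2010), abbreviated XMW. They treat a fully observed system, a B-spline sieve for $\eta$, and a solver of order $p'$ with cubic Hermite interpolation. With $p=p'\wedge4$, their Theorem 4.3 asserts root-$n$ normality of $\hat\beta$ when $h=O(n^{-\lambda})$ for some $\lambda>1/p$. We improve this in three ways.

1. The condition becomes $h=o(n^{-1/(2p)})$, which is necessary in general. We also find the limit at and beyond this threshold.
2. The coefficient may have fewer than $p$ derivatives, in which case the classical error bound for the solver does not apply to it.
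3. The system may be partially observed, with unknown initial values and several time-varying coefficients. This covers the HIV model that XMW fit to data, which lies outside their theorems.

Two statements of XMW also need correction. They treat the derivative of the solution with respect to $\eta$ as a multiplication operator, but it is an integral operator. This changes the asymptotic variance of $\hat\beta$. It also makes the estimation of $\eta$ ill-posed, so that the rate $n^{-\varrho/(2\varrho+1)}$ derived from their Theorem 4.2 is unattainable.

Section 2 treats identifiability and the information for $\beta$. Section 3 defines the estimator and states its properties, and Section 4 shows that the conditions are sharp. Section 5 discusses limitations. All proofs are in the Appendix.

## 2. Identifiability and information in ODE models

Write $Ia(t)=\int_0^ta$, and let $\|\cdot\|_s$ be the norm of $L_s[0,1]$. The sampling times have a density $f$ bounded away from $0$ and $\infty$. Put $\langle g_1,g_2\rangle=\int g_1^Tg_2f$, with norm $\|\cdot\|$. Let $\mu=\lceil\varrho\rceil-1$, and let $C^\varrho$ consist of the functions whose $\mu$th derivative is Hölder with exponent $\varrho-\mu$. The parameter space is $\mathcal B\times\mathcal A$, where $\mathcal B\subset\mathbb R^d$ is compact, $U\subset\mathbb R^m$ is compact and convex, and
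$$\mathcal A=\{\eta:[0,1]\to U:\ \|\eta\|_{C^\varrho}\le L\}.$$

We adjoin $t$ and $\beta$ to the state. Keeping the letters $F$ and $H$, we write $z=(t,X,\beta)$, $z'=F(z,\eta)$ and $y=Hz$. The second argument of $F$ is called $u$. The true trajectory is $z_0$, with output $y_0$.

**Definition 1.** Put $H_0(z)=Hz$ and $H_{j+1}=(\partial_zH_j)F$. The model has *relative degree* $r$ if $H_0,\dots,H_{r-1}$ do not depend on $u$, and $G(t)=\partial_uH_r\{z_0(t),\eta_0(t)\}$ has rank $m$ for every $t$.

This notion comes from control theory [Isidori (1995)]. A fully observed model has $r=1$ when $F_u$ has full column rank along the true trajectory.

**Definition 2.** Put $\kappa=2$ if $F$ is affine in $u$, $m=1$ and $r\ge2$. Put $\kappa=1$ in the other affine cases, and $\kappa=0$ otherwise. Thus $\kappa\le r$.

Let $\Phi$ be the fundamental matrix of $\xi'=F_z(z_0,\eta_0)\xi$, and put $\Gamma=\Phi^{-1}F_u(z_0,\eta_0)$. Let $D$ be the derivative of $\theta\mapsto y_\theta$ at $\theta_0$, and let $S=\partial_\beta y_{\theta_0}$.

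**Proposition 1.** *Let $F$ and $x^0$ be smooth, let the relative degree be $r$, and let $\varrho>r-\kappa+1/2$. Then $\Gamma\in C^{\varrho+\kappa}$ and $D(b,a)=Sb+TI^ra$, where*
$$Tw=Gw+\mathcal Kw,\qquad \mathcal Kw(t)=(-1)^rH\Phi(t)\int_0^t\Gamma^{(r)}w .$$
*Moreover, $\|Tw\|\asymp\|w\|$ on $L_2$.*

The range of $T$ is therefore closed. Let $\psi=S-Tw^*$ be the columnwise residual of $S$ after orthogonal projection on this range, and put
$$J=\langle\psi,\psi\rangle .$$
With $N(0,\sigma^2\mathrm{Id})$ errors $\varepsilon$, the score in direction $(b,a)$ is $\varepsilon^TD(b,a)/\sigma^2$. The functions $I^ra$ with $a$ smooth are dense in $L_2$. Hence $J/\sigma^2$ is the efficient information for $\beta$ at interior points of the parameter space.

As an example, take the HIV model of XMW:
$$X_1'=\lambda-\rho X_1-\eta X_1X_3,\qquad X_2'=\eta X_1X_3-\delta X_2,\qquad X_3'=N\delta X_2-cX_3 .$$
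The output is $y=(X_1+X_2,X_3)^T$, the unknown constants are $\beta=(\lambda,N,c)$, and $\rho\ne\delta$ are known. All parameters and the known initial values are positive. Here $G=X_1X_3(\rho-\delta,N\delta)^T$ and $r=\kappa=2$, so every $\varrho>1/2$ is allowed. For every $\eta$,
$$N\delta(y_1'+\rho y_1-\lambda)=(\rho-\delta)(y_2'+cy_2). \tag{2.1}$$
Suppose that $1,X_2,X_3$ are linearly independent at the truth. Then (2.1) determines $\beta$ from $y_0$, and the state equations determine $X$ and $\eta$.

Every $Tw$ satisfies (2.1) with $\lambda=0$, in the sense of distributions. If $Sb$ does too, differentiating (2.1) in $\beta$ gives $b_N\delta(\rho-\delta)X_2-N\delta b_\lambda=(\rho-\delta)b_cX_3$, so $b=0$. Thus $J$ is nonsingular.

## 3. Sieve estimation of constant and time-varying parameters

### 3.1. Measurement model and estimator

We observe $Y_i=y_0(t_i)+\varepsilon_i$ for $i=1,\dots,n$. Divide $[0,1]$ into knot intervals $\mathcal I_1,\dots,\mathcal I_q$ with lengths of order $1/q$. Let $\mathcal S_q$ be the $\mathbb R^m$-valued splines of degree $l$ with simple knots.

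Take a grid $0=s_0<s_1<\dots<s_M=1$. Put $h_j=s_{j+1}-s_j$, $h=\max h_j$, and $\hbar(t)=h_j$ on $[s_j,s_{j+1})$. For $0\le\tau\le1$ the solver computes
$$Z_i=\tilde z_j+h_j\sum_k\mathsf a_{ik}F_k,\qquad \tilde z(s_j+\tau h_j)=\tilde z_j+h_j\sum_k\mathsf b_k(\tau)F_k, \tag{3.1}$$
where $\tilde z_j=\tilde z(s_j)$ and $F_k=F\{Z_k,\eta(s_j+\mathsf c_kh_j)\}$. Here $\mathsf c_i=\sum_k\mathsf a_{ik}\in[0,1]$, and the $\mathsf b_k$ are polynomials with $\mathsf b_k(0)=0$ and $\sum\mathsf b_k(\tau)=\tau$. Implicit stages are solved near $\tilde z_j$. At a jump of $\eta$, the limit from inside the step is used.

The method has *order* $p$ if, for every smooth equation, its one-step error is $O(h^{p+1})$ at $\tau=1$ and $O(h^p)$ for $0\le\tau\le1$. A Runge–Kutta method of order $p'$ with cubic Hermite interpolation has the form (3.1) and order $p'\wedge4$. Better interpolants give order $p'$ [Hairer, Nørsett and Wanner (1993), Section II.6].

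Put $\tilde y_\theta=H\tilde z$ and $\omega_n=q^{-\varrho}\log n$. The sieve NLS estimator $\hat\theta=(\hat\beta,\hat\eta)$ minimizes $\sum_i|Y_i-\tilde y_\theta(t_i)|^2$ over
$$\Theta_n=\mathcal B\times\Big\{\eta\in\mathcal S_q:\ \eta([0,1])\subset U,\ \inf_{\eta^\circ\in\mathcal A}\|\eta-\eta^\circ\|_2\le\omega_n\Big\}. \tag{3.2}$$
The last constraint serves only to localize the estimator, and it is inactive with probability tending to one. Proposition 2 removes it for fully observed systems.

### 3.2. Asymptotic properties

We use the following assumptions.

- **A1.** $F$ and $x^0$ are $C^\infty$. The point $\beta_0$ is interior to $\mathcal B$, and $\eta_0\in\mathcal A$ takes values in the interior of $U$. The solutions for $\beta\in\mathcal B$ and measurable $U$-valued $\eta$ stay in a bounded set.
- **A2.** The $t_i$ are i.i.d. with density $f$, and $\int_0^{1-s}|f(t+s)-f(t)|\,dt=o(s^{1/2})$ as $s\downarrow0$. The $\varepsilon_i$ are i.i.d., independent of the $t_i$, centered and sub-Gaussian, with covariance $\Sigma$.
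- **A3.** The relative degree is $r$, the matrix $J$ is nonsingular, and $\theta_0$ is the only point of $\mathcal B\times\mathcal A$ with output $y_0$.
- **A4.** $\varrho>r-\kappa+1/2$, $l\ge\mu$ and $q\asymp n^{1/(2\varrho+2r+1)}$.
- **A5.** The method has order $p$, and $h=O(1/q)$. If $l<p$, every knot is a grid point.

The condition on $f$ holds for densities of bounded variation and for Hölder densities with exponent above $1/2$. Assumption A5 says that the solver resolves the spline. With $o(q)$ steps, the criterion would not determine the spline coefficients.

Put
$$\delta_n=(q/n)^{1/2},\qquad \nu=l\wedge p,\qquad \Lambda_n=q^{\nu-\varrho}\log n,\qquad \zeta_n=h^p(\Lambda_n+\Lambda_n^{\kappa\vee1}).$$
We call the degree *matched* if $\nu<\varrho$, in which case $\zeta_n=o(h^p)$. The choice $l=\mu$ is always matched, and every $l$ is matched if $\varrho>p$.

**Theorem 3.1.** *Assume A1–A5 and $h^p+\zeta_n=O(\delta_n)$. Then*
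$$\|\hat\eta-\eta_0\|_2=O_P\big(n^{-\varrho/(2\varrho+2r+1)}\big).$$

To describe the bias, replace $\eta_0$ by its Taylor polynomial of degree $\mu$ at $t$, and take one step of length $h$ from $z_0(t)$. Write the error, numerical minus exact, as $h^{p+1}\Upsilon(t)+O(h^{p+2})$ at the endpoint and as $h^p\Upsilon_\tau(t)+O(h^{p+1})$ at position $\tau$. Define the bounded function
$$k(t)=-J^{-1}\Big\{\Big(\int_t^1\psi^TH\Phi f\Big)\Phi(t)^{-1}\Upsilon(t)+f(t)\psi(t)^TH\int_0^1\Upsilon_\tau(t)\,d\tau\Big\}.$$
Put $\bar k=\int_0^1k$ and $V=J^{-1}\langle\psi,\Sigma\psi\rangle J^{-1}$.

**Theorem 3.2.** *Under the assumptions of Theorem 3.1,*
$$\hat\beta-\beta_0=\frac1n\sum_{i=1}^nJ^{-1}\psi(t_i)^T\varepsilon_i+\int_0^1k(t)\hbar(t)^p\,dt+o_P(n^{-1/2}+h^p)+O_P(\zeta_n). \tag{3.3}$$
*If the degree is matched, the following hold.*

*(i) If $\sqrt n\,h^p\to0$, then $\sqrt n(\hat\beta-\beta_0)\to N(0,V)$ in distribution.*

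*(ii) If the grid is uniform and $\sqrt n\,h^p\to c<\infty$, the limit is $N(c\bar k,V)$.*

*(iii) If the grid is uniform and $\sqrt n\,h^p\to\infty$, then $h^{-p}(\hat\beta-\beta_0)\to\bar k$ in probability.*

**Remark 1.** For $N(0,\sigma^2\mathrm{Id})$ errors, $V=\sigma^2J^{-1}$. Thus $\hat\beta$ is efficient in case (i), at the value of $q$ that is optimal for $\eta$.

**Remark 2.** Case (i) needs about $\max\{q,n^{1/(2p)}\}$ steps. For the classical fourth-order method this is $\max\{q,n^{1/8}\}$, which under A4 is of smaller order than the $n^{1/4}$ of XMW. If $p>\varrho+r+1/2$, one step per knot interval suffices.

The next result concerns a sieve that only bounds the size of $\eta$, as in XMW, except that our bound does not grow with $n$.

**Proposition 2.** *In addition to the assumptions of Theorem 3.1, let $X$ be fully observed, $r=1$ and $hq\to0$. Suppose that $u\mapsto F\{t,y_0(t),\beta,u\}$ is injective on $U$ for all $t$ and $\beta\in\mathcal B$. Suppose also that $\theta_0$ is the only point of $\mathcal B\times C([0,1];U)$ with output $y_0$. Then Theorems 3.1 and 3.2 hold with the last constraint in (3.2) deleted.*

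## 4. Sharpness of the conditions

**Theorem 4.1.**

*(i) (Step size.) Suppose that the order of the method at the grid points is exactly $p$, or that $p=4$ and cubic Hermite interpolation is used. Then $\bar k\ne0$ in some fully observed model satisfying A1–A3. In any model with $\bar k\ne0$, for a matched degree and a uniform grid as in Theorem 3.1, the limit $N(0,V)$ holds if and only if $h=o(n^{-1/(2p)})$.*

*(ii) (Rate.) Assume A1–A4, $N(0,\sigma^2\mathrm{Id})$ errors and $\|\eta_0\|_{C^\varrho}<L$. For some $c>0$,*
$$\liminf_n\ \inf_{\check\eta}\ \sup_{\eta\in\mathcal A}P_{\beta_0,\eta}\big\{\|\check\eta-\eta\|_2\ge cn^{-\varrho/(2\varrho+2r+1)}\big\}>0,$$
*where the infimum is over all estimators.*

*(iii) (Smoothness.) Consider $y_1^{(r)}=\eta$, $y_2^{(r)}=\beta+\eta^2$, with zero initial values, $\theta_0=0$, $f=1$ and $\Sigma=\mathrm{Id}$. Let $r-1/2<\varrho\le r+1/2$, with $l$ and $q$ as in A4. Even if the exact solution is used, there is $c>0$ such that, with probability tending to one, $\sqrt n\hat\beta\le W_n-c$, where $W_n\to N(0,V)$ in distribution.*

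*(iv) (Degree.) Let $1/2<\varrho<1$, $l=1$ and $p=2$. There are a linear model and a sequence of grids satisfying the assumptions of Theorem 3.1 and $\sqrt n\,h^p\to0$ for which $\sqrt n(\hat\beta-\beta_0)\to-\infty$ in probability along a subsequence.*

**Remark 3.** For an explicit instance of (i), take $X_1'=\beta X_1$, $X_1(0)=1$ and $X_2'=\eta$. The classical fourth-order method with Hermite interpolation gives
$$\bar k=\frac{\beta_0^5}{120}+\frac{\beta_0^4}{720}\,\frac{\int te^{2\beta_0t}f}{\int t^2e^{2\beta_0t}f},$$
which is positive for $\beta_0>0$.

**Remark 4.** The rate in (ii) is that of Stone (1982) for an $r$th derivative. The proof of (iii) also applies to the sieve of XMW. For $r=1$ and $q\asymp n^{1/6}$ it shows that $\|\hat\eta-\eta_0\|_2\gtrsim n^{-1/4}$ and that $\sqrt n\hat\beta$ has no centered normal limit. Since $\eta_0=0$ is infinitely smooth, their Theorems 4.2 and 4.3 would predict the rate $n^{-5/12}$ and a centered normal limit.

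## 5. Discussion

Once the solver resolves a spline of matched degree, an unknown time-varying coefficient requires no smaller step than a constant one. This is so although recovering the coefficient is ill-posed of order $r$.

There are three limitations. First, the rank of $G$ may not drop at any time. Second, for an unmatched degree we give only the sufficient condition $\sqrt n(h^p+\zeta_n)\to0$. Theorem 4.1(iv) shows that some extra condition is then needed on irregular grids, but uniform grids may behave better. Third, the smoothness threshold is shown to be sharp only for $\kappa=0$ and for this estimator. The obstruction is a quadratic functional of the kind studied by Bickel and Ritov (1988), so a bias correction may lower it.

## Appendix: Proofs

Constants in $\lesssim$ do not depend on $n$ or on the grid. Let $\langle\cdot,\cdot\rangle_n$ and $\|\cdot\|_n$ be the empirical inner product and norm. Put $\mathcal V=\mathbb R^d\times\mathcal S_q$, $\mathcal W_q=I^r\mathcal S_q$ and $\delta_n'=\delta_n\sqrt{\log n}$. For $v=(b,a)$ and a function $g$, define
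$$|v|_j=|b|+\|I^ja\|_2,\qquad \|g\|_*^2=q^{-1}\sum_k\sup_{\mathcal I_k}|g|^2 .$$
Clearly $\|g\|\lesssim\|g\|_*$ and $\|g\|_\infty\le q^{1/2}\|g\|_*$. With probability tending to one, every $\mathcal I_k$ contains $O(n/q)$ design points, and then $\|g\|_n\lesssim\|g\|_*$ for all $g$. Assumption A4 gives
$$\delta_n\asymp q^{-\varrho-r},\qquad q^{r-\kappa+1/2}\omega_n\to0,\qquad q^{-\kappa}\omega_n^2=o(n^{-1/2}). \tag{A.1}$$

**Proof of Proposition 1.** Both $z_0$ and $\Phi$ belong to $C^{\varrho+1}$. This gives $\Gamma\in C^{\varrho+\kappa}$ for $\kappa\le1$. If $\kappa=2$, write $F=F^0(z)+g(z)u$. Then $\Gamma'=\Phi^{-1}(g_zF^0-F^0_zg)(z_0)\in C^{\varrho+1}$.

For $i<r$ put $P_i=\partial_zH_i(z_0)\Phi$. For $i<r-1$ we have $P_i'=P_{i+1}$ and $P_i\Gamma=0$, while $P_{r-1}\Gamma=G\in C^1$. Differentiation and induction give $P_i\Gamma^{(j)}=(-1)^jP_{i+j}\Gamma$ for $i+j<r$. Integrating $D(0,a)(t)=P_0(t)\int_0^t\Gamma a$ by parts $r$ times gives the formula. Since $G$ has a bounded left inverse, $|w(t)|\lesssim|Tw(t)|+\int_0^t|w|$. Gronwall's inequality finishes the proof. ∎

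Since $\|Dv\|^2=b^TJb+\|T(I^ra+w^*b)\|^2$, assumption A3 gives
$$\|Dv\|\asymp|v|_r. \tag{A.2}$$

**Lemma 1.**

*(i) For all $v$, $|v|_1\lesssim|v|_0^{1-1/r}|v|_r^{1/r}$. For $v\in\mathcal V$, $\|a\|_*\lesssim|v|_0\lesssim q^r|v|_r$ and $\|Dv\|_\infty\lesssim q^{1/2}|v|_r$.*

*(ii) Uniformly in $\eta^\circ\in\mathcal A$, there is $\eta_q^\circ\in\mathcal S_q$ with $\|I^j(\eta_q^\circ-\eta^\circ)\|_\infty\lesssim q^{-\varrho-j}$ for $0\le j\le r$.*

*(iii) For $\theta\in\Theta_n$, $|\theta-\theta_0|_0\lesssim|\theta-\theta_0|_r^{\varrho/(\varrho+r)}+\omega_n$.*

**Proof.** Part (i) follows from the Sobolev interpolation inequality for $I^ra$ and the inverse inequalities for polynomials on each $\mathcal I_k$.

For (ii), put $W=I^r\eta^\circ$. There is a spline $Q$ of degree $l+r$ with $\|(W-Q)^{(i)}\|_\infty\lesssim q^{i-\varrho-r}$ for $i\le r$ [Schumaker (1981), Section 6.4]. Since $W^{(i)}(0)=0$ for $i<r$, the first $r$ B-spline coefficients of $Q$ are $O(q^{-\varrho-r})$. Delete these terms and differentiate $r$ times.

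For (iii), on a unit interval and for any polynomial $P$ of degree at most $l$,
$$\|w^{(r)}\|_2\lesssim\|w\|_2+\|w^{(r)}-P\|_2,$$
because $w-I^r(w^{(r)}-P)$ is a polynomial of bounded degree. Rescale this to $K$ equal intervals, take for $P$ the Taylor polynomials of $\eta^\circ-\eta_0$, and sum. This gives $\|\eta-\eta_0\|_2\lesssim K^r\|I^r(\eta-\eta_0)\|_2+K^{-\varrho}+\omega_n$. Optimize over $K$. ∎

Let $\theta_q=(\beta_0,\eta_q)$, where $\eta_q$ is the approximant of $\eta_0$ from (ii). It belongs to $\Theta_n$ for large $n$.

**Lemma 2.** *Uniformly over $\beta\in\mathcal B$ and $U$-valued $\eta$,*
$$\|\partial^2y_\theta[v_1,v_2]\|_\infty\lesssim\begin{cases}|v_1|_0|v_2|_0,&\kappa=0,\\ |v_1|_0|v_2|_1+|v_1|_1|v_2|_0,&\kappa=1,\\ |v_1|_1|v_2|_1,&\kappa=2.\end{cases}$$

**Proof.** Let $A=F_z$ and $B=F_u$ along the trajectory of $\theta$. The first variations solve $\xi_i'=A\xi_i+Ba_i$, so $\|\xi_i\|_\infty\lesssim|v_i|_0$. The second variation solves $\chi'=A\chi+Q$ with $|\chi(0)|\lesssim|b_1||b_2|$, where
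$$Q=F_{zz}[\xi_1,\xi_2]+F_{zu}[\xi_1,a_2]+F_{zu}[\xi_2,a_1]+F_{uu}[a_1,a_2].$$
Thus $\|\chi\|_\infty\lesssim|b_1||b_2|+\|Q\|_1$, which settles $\kappa=0$.

In the affine case $F_{uu}=0$ and $B$ is Lipschitz in $t$. Following Goh (1966), put $w_i=Ia_i$ and $\sigma_i=\xi_i-Bw_i$. Then $\sigma_i'=A\sigma_i+(AB-B')w_i$. Hence $\|\sigma_i\|_\infty+\|\sigma_i'\|_2+\|\xi_i\|_2\lesssim|v_i|_1$, which settles $\kappa=1$.

For $\kappa=2$, put $R=F_{zu}\,(Bw_1w_2+\sigma_1w_2+\sigma_2w_1)$. The matrix $F_{zu}$ is Lipschitz in $t$, and the terms containing $a_1$ or $a_2$ cancel in $Q-R'$. Therefore $\|R\|_1+\|Q-R'\|_1\lesssim|v_1|_1|v_2|_1$. The equation $(\chi-R)'=A(\chi-R)+AR+Q-R'$ gives the same bound for $\|\chi\|_1$. Finally, $y'=H_1(z)$ because $r\ge2$, so $(H\chi)'=\partial H_1\chi+\partial^2H_1[\xi_1,\xi_2]$. Integrate this identity. ∎

For $\beta$ near $\beta_0$, Lemmas 1(i) and 2 give
$$\|y_\theta-y_0-D(\theta-\theta_0)\|_\infty\lesssim|\theta-\theta_0|_0^{2-\kappa/r}|\theta-\theta_0|_r^{\kappa/r}. \tag{A.3}$$

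To study the solver, multiply $F$ by a smooth compactly supported function of $z$ that equals one near the trajectories in A1. This preserves affinity in $u$, and $HF$ stays free of $u$ if $r\ge2$. The bound on the grid errors below, together with (A.7), shows that the cutoff is never reached on $\Theta_n$ for large $n$. By the discrete Gronwall inequality, $\tilde y_\theta$ has uniformly bounded first and second derivatives in $\theta$ for the supremum norms.

Put $E_\theta=\tilde y_\theta-y_\theta$ and
$$\gamma(\Omega)=h^pq^\nu+(q^{-\kappa}+1_{\{\kappa=2\}}h^pq^{2\nu})\,\Omega,\qquad \gamma_n=\gamma(\omega_n).$$

**Lemma 3.** *Let $\beta\in\mathcal B$, let $\eta\in\mathcal S_q$ be $U$-valued, and let $\eta^\circ\in\mathcal A$. Put $\Omega=q^{-\varrho}+\|\eta-\eta^\circ\|_2$ and $\gamma=\gamma(\Omega)$. Then*
$$\|E_\theta\|_*\lesssim h^p+\gamma\Omega,\qquad \|\partial E_\theta\,v\|_*\lesssim\gamma|v|_0\quad(v\in\mathcal V).$$
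*Moreover, $-J^{-1}\langle\psi,E_{\theta_q}\rangle=\int k\hbar^p+o(h^p)+O(\gamma_n\omega_n)$ whenever $\gamma_n\omega_n\to0$.*

**Proof.** *Step 1: the one-step error.* For $u\in C[0,1]$, let $\Psi_\tau(h,z,u)$ be the solution at time $\tau$ of $x'=hF\{x,u(\tau)\}$, $x(0)=z$. Let $\Psi_\tau+\Delta_\tau$ be its approximation (3.1). Both are smooth in $(h,z,u)$ for small $h$, with bounded derivatives when $u$ is bounded, and both equal $z$ at $h=0$. So all derivatives of $\Delta_\tau$ and $\Psi_\tau-z$ in $(z,u)$ are $O(h)$.

If $F$ is affine, $\Delta_\tau$ is a smooth function of $(h,z,hu)$. If $\kappa=2$, then $H\Delta_\tau$ is $h$ times such a function. For $i\in\{0,1\}$ this gives
$$\partial_z^i\partial_u^2H\Delta_\tau=O(h^{\kappa+1}),\qquad \partial_z^i\partial_u^2\Delta_\tau=O(h^{\kappa+1})\ \ (\kappa\le1),\qquad \partial_z^i\partial_u^3\Delta_\tau=O(h^3)\ \ (\kappa=2). \tag{A.4}$$

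We identify functions on step $j$ with their rescalings to $[0,1]$. Norms in $W^{p,\infty}$ are taken on the step, before rescaling. Let $\bar\eta_j$ be the Taylor polynomial of $\eta^\circ$ of degree $\mu$ at $s_j$. For $0\le s\le2$,
$$|\partial_z^i\partial_u^s\Delta_\tau(h_j,z,\bar\eta_j)[a_1,\dots,a_s]|\lesssim h_j^{p+1_{\{\tau=1\}}}\|a_1\|_{W^{p,\infty}}\cdots\|a_s\|_{W^{p,\infty}}. \tag{A.5}$$
To see this, replace each direction by its Taylor polynomial of degree $p-1$. The change is $O(h_j^{p+1})$ times the product of norms. For polynomials $P$ of bounded degree, the map $(h,z,P)\mapsto\Delta_\tau\{h,z,P(h\,\cdot)\}$ is smooth. By the order condition, its Taylor coefficients in $h$ below order $p+1_{\{\tau=1\}}$ vanish identically in $(z,P)$. The same is then true of its derivatives in $(z,P)$, which proves (A.5).

*Step 2: passage from $\bar\eta_j$ to $\eta$.* Let $N_j$ be the union of the boundedly many knot intervals that meet step $j$. Put
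$$\Omega_j=q^{-\varrho}+\sup_{N_j}|\eta-\eta^\circ|,\qquad \alpha_j=\sup_{N_j}|a|\quad(a\in\mathcal S_q).$$
By Lemma 1, the step functions with these values have $\|\cdot\|_*$-norms $O(\Omega)$ and $O(\|a\|_2)$. Also $\Omega_j\lesssim1$ and $h\Omega_j\lesssim\Omega$. By A5, splines belong to $W^{p,\infty}$ on each step. Markov's inequality bounds the $W^{p,\infty}$ norms of $a$ and $\eta-\bar\eta_j$ by multiples of $q^\nu\alpha_j$ and $q^\nu\Omega_j$.

Let $u$ lie on the segment from $\bar\eta_j$ to $\eta$. Taylor expansion at $\bar\eta_j$, with (A.4) and (A.5), gives
$$|\partial_z^i\partial_u\Delta_1(h_j,z,u)a|\lesssim h_j\gamma(\Omega_j)\alpha_j,\qquad |\partial_z^i\partial_uH\Delta_\tau(h_j,z,u)a|\lesssim(h^pq^\nu+h^{\kappa+1}\Omega_j)\alpha_j\lesssim\gamma\alpha_j. \tag{A.6}$$
For the first bound with $\kappa=2$ we expand one order further. The three terms are then $h_j^{p+1}q^\nu\alpha_j$, $h_j^{p+1}q^{2\nu}\Omega_j\alpha_j$ and $h_j^3\Omega_j^2\alpha_j$. By the Cauchy–Schwarz inequality, the first bound sums over $j$ to $O(\gamma\|a\|_2)$.

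The bounds (A.6) also hold in direction $\eta-\bar\eta_j$, with $\Omega_j$ in place of $\alpha_j$. Integrating along the segment gives, at $u=\eta$,
$$\sum_j|\partial_z^i\Delta_1|\lesssim h^p+\gamma\Omega\lesssim\gamma,\qquad |\partial_z^iH\Delta_\tau|\lesssim h^p+\gamma\Omega_j\lesssim\gamma.$$

*Step 3: propagation.* Let $z_j=z(s_j)$ and $e_j=\tilde z_j-z_j$. The error at $s_j+\tau h_j$ is
$$\Psi_\tau(\tilde z_j)-\Psi_\tau(z_j)+\Delta_\tau(\tilde z_j).$$
Since $\partial_z\Psi_\tau=\mathrm{Id}+O(h_j)$, the discrete Gronwall inequality at $\tau=1$ gives $\max|e_j|\lesssim h^p+\gamma\Omega$. Applying $H$ at general $\tau$ gives the first assertion.

Let a dot denote differentiation in direction $v$. Both $\dot z_j$ and $\dot{\tilde z}_j$ are $O(|v|_0)$. The derivative of the error is
$$\partial_z\Psi_\tau(\tilde z_j)\dot e_j+O\{h_j|e_j|(|v|_0+\alpha_j)\}+\partial_z\Delta_\tau\,\dot{\tilde z}_j+\partial_u\Delta_\tau\,a .$$
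The same argument gives $\max|\dot e_j|\lesssim\gamma|v|_0$, and then the second assertion.

*Step 4: the leading term.* This follows the classical expansion of the global error. Take $\theta=\theta_q$ and $\eta^\circ=\eta_0$. By Step 2, replacing $\eta_q$ with $\bar\eta_j$ in the one-step errors costs $O(\gamma_n\omega_n)$ in total. The resulting one-step errors are $h_j^{p+1}\{\Upsilon(s_j)+o(1)\}$ and $h_j^p\{\Upsilon_\tau(s_j)+o(1)\}$, uniformly in $j$. Also
$$\Psi_1(\tilde z_j)-\Psi_1(z_j)=\{\Phi(s_{j+1})\Phi(s_j)^{-1}+o(h_j)\}e_j .$$
Summing the recursion gives, for $t=s_j+\tau h_j$,
$$E_{\theta_q}(t)=H\Phi(t)\int_0^t\Phi^{-1}\Upsilon\hbar^p+\hbar(t)^pH\Upsilon_\tau(t),$$
up to an error of $\|\cdot\|_*$-norm $o(h^p)+O(\gamma_n\omega_n)$. Integrate against $\psi^Tf$. In the first term use Fubini's theorem. In the second, approximate $\psi^Tf$ in $L_1$ by a continuous function and average over $\tau$ on each step. ∎

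**Lemma 4.**

*(i) Consider a nonrandom family of functions indexed by a subset of a ball of radius $n^C$ in a space of dimension $O(q)$. Suppose that it is $n^C$-Lipschitz in the index for $\|\cdot\|_\infty$. Uniformly over the family, $\langle\varepsilon,g\rangle_n=O_P(\delta_n')(\|g\|_n+n^{-1})$.*

*(ii) Uniformly over $g$ with a bounded Lipschitz constant, $\|g\|\le\|g\|_n+O_P(n^{-1/2})$.*

*(iii) Let $e$ be a nonrandom function. Uniformly over $g,g_1$ in the unit ball of $D\mathcal V$,*
$$\langle\varepsilon,g\rangle_n=O_P(\delta_n),\qquad \langle e,g\rangle_n-\langle e,g\rangle=O_P(\delta_n\|e\|),\qquad \langle g,g_1\rangle_n-\langle g,g_1\rangle=O_P(qn^{-1/2}).$$

**Proof.** For (i), take an $n^{-2}$-net with $\exp\{O(q\log n)\}$ elements. Apply the sub-Gaussian union bound conditionally on the design, and use $\|\varepsilon\|_n=O_P(1)$.

For (ii), integrate by parts against the difference of the empirical and true distribution functions. This gives $|\|g\|_n^2-\|g\|^2|\le O_P(n^{-1/2})\|g\|$.

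For (iii), take an orthonormal basis $(\phi_k)$ of $D\mathcal V$. Lemma 1(i) and (A.2) give $\sum_k|\phi_k(t)|^2\lesssim q$. In this basis, the three forms have expected squared Euclidean or Frobenius norms $O(q/n)$, $O(q\|e\|^2/n)$ and $O(q^2/n)$. ∎

**Proof of Theorem 3.1.** We bound the prediction error, apply a stability estimate and then linearize, as is usual in nonlinear inverse problems [Nickl (2023)]. By (A.1),
$$\gamma_n\omega_n\le\zeta_n+o(n^{-1/2})=O(\delta_n),\qquad\text{so that}\qquad q^r\gamma_n\to0. \tag{A.7}$$

*Prediction error.* Put $e=y_0-\tilde y_{\theta_q}$ and $g=\tilde y_{\hat\theta}-\tilde y_{\theta_q}$. By (A.3) and Lemmas 1 and 3, uniformly in $t$,
$$e=-D(\theta_q-\theta_0)-E_{\theta_q}+o(n^{-1/2}),\qquad \|D(\theta_q-\theta_0)\|_\infty+\|e\|_*\lesssim\delta_n. \tag{A.8}$$
Minimality gives $\|g\|_n^2\le2\langle\varepsilon+e,g\rangle_n$, so $\|g\|_n=O_P(\delta_n')$ by Lemma 4(i). Lemma 3 gives $\|E_\theta\|_*\lesssim\delta_n$ on $\Theta_n$. Hence $\|y_{\hat\theta}-y_0\|=O_P(\delta_n')$ by Lemma 4(ii).

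*Stability.* The set $\mathcal B\times\mathcal A$ is compact for $|\cdot|_0$, and $\hat\theta$ is within $\omega_n$ of it. The map $\theta\mapsto y_\theta$ is Lipschitz for this norm. So A3 gives $|\hat\theta-\theta_0|_0=o_P(1)$. Put $x=|\hat\theta-\theta_0|_r$. By (A.2), (A.3) and Lemma 1(iii),
$$x\lesssim O_P(\delta_n')+x^{(2\varrho+\kappa)/(\varrho+r)}+\omega_n^{2-\kappa/r}x^{\kappa/r}.$$
The first exponent exceeds one. The last term is at most $q^{r-\kappa}\omega_n(q^{-r}\omega_n+x)=o(n^{-1/2}+x)$. Therefore $\hat v=\hat\theta-\theta_q$ satisfies $|\hat v|_r=O_P(\delta_n')$. By Lemma 1, $\|\hat\eta-\eta_0\|_2=o_P(\omega_n)$ and $\|\hat\eta-\eta_0\|_\infty=o_P(1)$. Thus $\hat\theta$ is interior to $\Theta_n$ with probability tending to one.

*Linearization.* Let $\theta\in\mathcal V$ satisfy $|\theta-\theta_q|_r\le\delta_n\log n$. Then $|\theta-\theta_0|_0\lesssim\omega_n$ and $|\theta-\theta_0|_1\lesssim\omega_n/q$. Lemmas 1–3 give
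$$\|(\partial\tilde y_\theta-D)v\|_*\lesssim q^r\gamma_n|v|_r\qquad(v\in\mathcal V). \tag{A.9}$$
In particular, $\|g-D\hat v\|_*=O_P(\gamma_n\omega_n)$. The normal equations $\langle\varepsilon+e-g,\partial\tilde y_{\hat\theta}v\rangle_n=0$ can be written
$$\langle\varepsilon+e-D\hat v,Dv\rangle_n=\langle g-D\hat v,Dv\rangle_n-\langle\varepsilon+e-g,(\partial\tilde y_{\hat\theta}-D)v\rangle_n .$$
By (A.9) and Lemma 4(i), applied with index $(\theta,v)$, the right side is $O_P(\gamma_n\omega_n+n^{-1})$ uniformly over $\|Dv\|\le1$. Since $q\delta_n'\to0$ and $\delta_n^2=o(n^{-1/2})$, Lemma 4(iii) gives, uniformly over the same $v$,
$$\langle D\hat v,Dv\rangle=\langle\varepsilon,Dv\rangle_n+\langle e,Dv\rangle+O_P(\zeta_n)+o_P(n^{-1/2}). \tag{A.10}$$
Taking the supremum yields $|\hat v|_r=O_P(\delta_n)$. Lemma 1 then gives $\|\hat\eta-\eta_0\|_2=O_P(q^{-\varrho})$. ∎

The sieve bias is a product of two approximation errors, as in Donald and Newey (1994). Here the $L_2$ bound for the product is only $O(n^{-1/2})$, because elements of $\mathcal W_q$ vanish at zero while $w^*$ need not. We use an $L_1$ bound instead. It is dual to the supremum norm stability of spline projections used by Huang (2003).

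**Lemma 5.** *Let $\Pi$ be the orthogonal projection on $T\mathcal W_q$, and put $\psi_q=S-\Pi S$. Then $\|\psi_q-\psi\|\to0$ and $\|\psi_q-\psi\|_1=o(q^{-1/2})$.*

**Proof.** We first show that $\|\Pi g\|_1\lesssim\|g\|_1$. Let $Gw_1$ be the projection of $g$ on $G\mathcal W_q$. In the B-spline basis, $q$ times the Gram matrix of this space has bounded bandwidth and spectrum in a fixed compact subset of $(0,\infty)$. The inverse of such a matrix has entries bounded by $C\lambda^{|i-j|}$, with fixed $C$ and $\lambda<1$ [Demko, Moss and Smith (1984)]. It is therefore bounded on $\ell_1$, and $\|w_1\|_1\lesssim\|g\|_1$.

The operator $\mathcal K$ maps $L_1$ boundedly into $L_\infty$. So for $w\in\mathcal W_q$,
$$|\langle g-Tw_1,Tw\rangle|=|\langle g-Gw_1,\mathcal Kw\rangle-\langle\mathcal Kw_1,Tw\rangle|\lesssim\|g\|_1\|Tw\|.$$
Hence $\|\Pi g-Tw_1\|\lesssim\|g\|_1$, which proves the claim.

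Let $\mathcal K^*$ be the adjoint of $\mathcal K$ for Lebesgue measure. Orthogonality of $\psi$ to the range of $T$ means $fG^T\psi+\mathcal K^*(f\psi)=0$. Equivalently,
$$G^TGw^*=G^T(S-\mathcal Kw^*)+f^{-1}\mathcal K^*(f\psi).$$
Thus $w^*$ is a sum of products of absolutely continuous functions, $1/f$ and entries of $\Gamma^{(r)}$. The last are Hölder with exponent above $1/2$. By A2, $w^*$ is bounded and has $L_1$-modulus of continuity $o(s^{1/2})$.

Use the local averages of $w^*$ as B-spline coefficients, and delete the first $r$ terms. This gives a uniformly bounded $w\in\mathcal W_q$ with $\|w^*-w\|_1=o(q^{-1/2})+O(q^{-1})$. Since $\psi_q-\psi=(\mathrm{Id}-\Pi)T(w^*-w)$, both assertions follow. ∎

**Proof of Theorem 3.2.** The columns of $\psi_q$ lie in $D\mathcal V$ and are orthogonal to $T\mathcal W_q$. So (A.10) gives
$$\langle\psi_q,\psi_q\rangle(\hat\beta-\beta_0)=\langle\psi_q,\varepsilon\rangle_n+\langle\psi_q,e\rangle+O_P(\zeta_n)+o_P(n^{-1/2}).$$
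By Lemma 5, $\langle\psi_q,\psi_q\rangle\to J$ and $\langle\psi_q-\psi,\varepsilon\rangle_n=o_P(n^{-1/2})$. Now insert (A.8). Since $\psi$ is orthogonal to $D(\theta_q-\theta_0)$,
$$|\langle\psi_q,D(\theta_q-\theta_0)\rangle|\lesssim\|\psi_q-\psi\|_1\,\delta_n=o(n^{-1/2}).$$
Also $\langle\psi_q-\psi,E_{\theta_q}\rangle=o(h^p+\gamma_n\omega_n)$. The last assertion of Lemma 3 now gives (3.3). Parts (i)–(iii) follow from the central limit theorem. ∎

**Proof of Proposition 2.** Let $\check\theta$ minimize over the larger sieve, and put $v=(b,a)=\check\theta-\theta_q$. It suffices to prove $|v|_1=O_P(\delta_n')$, for then $\check\theta\in\Theta_n$ with probability tending to one. Differentiating (3.1) gives, on each step,
$$\tilde z'=F(\tilde z,\eta)+O\big(h+h\sup\nolimits_{\text{step}}|\eta'|\big). \tag{A.11}$$
The remainder is $O(hq)=o(1)$, so the cutoff is never reached. The function $g=\tilde y_{\check\theta}-y_0$ is uniformly Lipschitz. Minimality and Lemma 4(i)–(ii) give $\|g\|=O_P(\delta_n')=o_P(q^{-3/2})$, and hence $\|g\|_\infty=o_P(1)$.

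*Uniform consistency.* Pass to a subsequence on which these convergences hold almost surely, and fix a sample path. Pass to a further subsequence with $\check\beta\to\beta$. Take any knot intervals converging to a point $t$, and rescale the corresponding pieces of $\check\eta$ to $[0,1]$. Let the polynomial $u$ be a limit point of these pieces.

If $\phi\in C_c^1(0,1)$ is rescaled to such an interval, then $q|\int g'\phi|\lesssim q^{3/2}\|g\|\to0$. By (A.11), $F\{t,y_0(t),\beta,u(\tau)\}=y_0'(t)$ for all $\tau$. Injectivity shows that $u$ is constant and equals the unique solution $\eta_\beta(t)\in U$ of this equation. The function $\eta_\beta$ has a closed graph, so it is continuous, and $(\beta,\eta_\beta)$ has output $y_0$. It therefore equals $\theta_0$. We conclude that $|b|+\|a\|_\infty=o_P(1)$.

*Rate.* Lemmas 1–3, applied along the segment from $\theta_q$ to $\check\theta$, give
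$$|v|_1\lesssim\|Dv\|\lesssim O_P(\delta_n')+h^pq^\nu|v|_0+(q^{-\varrho}+|v|_0)|v|_\kappa .$$
The second term is $o(|v|_1)$ by (A.7). If $\kappa=1$, the third is $o_P(|v|_1)$, and we are done.

If $\kappa=0$, then $\varrho>3/2$ and $\eta_q'$ is bounded. Let $G_k$ be the value of $G$ at the left endpoint of $\mathcal I_k$. By (A.11), on $\mathcal I_k$,
$$g'=G_ka+R+O(|g|+|b|+q^{-\varrho}+h),\qquad \|R\|_2=o_P(\|a\|_2).$$
Multiply by $\tau(1-\tau)G_ka$, where $\tau$ is rescaled time on $\mathcal I_k$. Integrate by parts and sum over $k$. Equivalence of norms for polynomials gives
$$\|a\|_2\lesssim q\|g\|+|b|+q^{-\varrho}+h=|b|+o_P(1/q).$$
Since $|v|_0\lesssim q|v|_1$ and $|v|_0=o_P(1)$, the third term is again $o_P(|v|_1)$. ∎

**Proof of Theorem 4.1.** (i) For a compactly supported autonomous equation $x'=\phi(x)$, form $\Phi$, $\Upsilon$ and $\Upsilon_\tau$ as before, and put
$$\bar e(t)=\Phi(t)\int_0^t\Phi^{-1}\Upsilon+\int_0^1\Upsilon_\tau(t)\,d\tau .$$
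If the last term is nonzero for some equation at some point, start at that point, so that $\bar e(0)\ne0$. This covers Hermite interpolation with $p=4$, where the term is $-x^{(4)}/720$. Otherwise, since the order is exactly $p$, choose an equation with $\Upsilon(0)\ne0$, so that $\bar e'(0)\ne0$.

Let $\beta=x(0)$, and append a separate observed state with derivative $\eta$. Then $\psi=(\Phi^T,0)^T$ and $\bar k=-J^{-1}\int\Phi^T\bar ef$. Since $\Phi^T\bar e\not\equiv0$, this is nonzero for a suitable smooth positive $f$. The equivalence follows by applying Theorem 3.2 along subsequences.

(ii) Take a nonzero $\phi\in C_c^\infty((0,1);\mathbb R^m)$. For $\sigma\in\{0,1\}^q$ put
$$\eta_\sigma(t)=\eta_0(t)+cq^{-\varrho}\sum_{k=0}^{q-1}\sigma_k\phi^{(r)}(qt-k).$$
For small $c$ these functions belong to $\mathcal A$. By (A.2) and (A.3), their outputs are within $O(c\delta_n)$ of $y_0$. The Kullback–Leibler divergences from the law under $\theta_0$ are thus $O(c^2q)$. The Varshamov–Gilbert lemma selects at least $2^{q/8}$ of the functions with mutual $L_2$ distances $\gtrsim cq^{-\varrho}$. For small $c$, Fano's inequality gives the claim [Tsybakov (2009), Chapter 2].

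(iii) Here $Tw=(w,0)^T$ and $\psi=S=(0,S_2)^T$, where $S_2=t^r/r!$. Lemmas 1(i) and 4 remain valid. Write $\hat y=y_{\hat\theta}$, and let $\varepsilon^{(1)},\varepsilon^{(2)}$ be the two error coordinates. Minimality gives $\|\hat y\|_n=O_P(\delta_n')$. Since $\hat y_1=I^r\hat\eta\in\mathcal W_q$, we get $\|\hat\eta\|_2=O_P(q^r\delta_n')$. As $\varrho>1/2$, both $\|\hat\eta\|_\infty$ and $\hat\beta$ are $o_P(1)$, and the normal equations hold with probability tending to one.

Choose a number of order $q$ of B-splines of degree $l+2r$ with disjoint supports in $(0,1/2)$. Let $\mathcal W\subset\mathcal W_q$ be the span of their $r$th derivatives. For $w\in\mathcal W$ with $\|w\|=1$, we have $\|I^rw\|\lesssim q^{-r}$ and $\|w^{(r)}\|\lesssim q^r$.

Let $w$ maximize $\langle\varepsilon^{(1)},w\rangle_n$ on this unit sphere. Given the design, the squared maximum is a sum of independent terms, one for each B-spline, with means $\{1+o_P(1)\}/n$ and variances $O_P(n^{-2})$. So the maximum is at least $c\delta_n$ with probability tending to one.

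Put $\sigma^2=\int_0^{1/2}\hat\eta^2$. The normal equation in direction $w^{(r)}$ is
$$\langle\varepsilon^{(1)},w\rangle_n=\langle I^r\hat\eta,w\rangle_n-2\langle\varepsilon^{(2)}-\hat y_2,I^r(\hat\eta w^{(r)})\rangle_n .$$
We have $|\langle I^r\hat\eta,w\rangle|=|\langle\hat\eta,I^rw\rangle|\lesssim q^{-r}\sigma$ and $\|I^r(\hat\eta w^{(r)})\|_\infty\lesssim q^r\sigma$. Lemma 4 therefore gives
$$c\delta_n\le Cq^{-r}\sigma+O_P(\delta_n')q^r\sigma+o_P(\delta_n).$$
With probability tending to one, $\sigma\gtrsim\min\{q^{-\varrho},q^{-r}/\log n\}$. In the stated range of $\varrho$ this implies $\sigma^2\gtrsim q^{-\varrho-r-1/2}\asymp n^{-1/2}$. The normal equation for $\beta$ is
$$\hat\beta\|S_2\|_n^2=\langle S_2,\varepsilon^{(2)}\rangle_n-\langle S_2,I^r(\hat\eta^2)\rangle_n .$$
Its last inner product is $\gtrsim\sigma^2$, which proves the claim.

(iv) Take the fully observed model $X_1'=\eta$, $X_2'=\beta+X_1$, $X(0)=0$. Use the trapezoidal rule with Hermite interpolation. Let $Z(t)$ be the distance from $t$ to the even integers, and put
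$$q_k=2^{4^k},\qquad \eta_0(t)=\sum_{k\ge1}q_k^{-\varrho}Z(q_kt).$$
This lacunary series belongs to $C^\varrho$. Work along $q=q_k$ and $n\asymp q^{2\varrho+3}$, with uniform knots. The $k$th partial sum $\eta^\dagger$ is a linear spline, and $\|\eta_0-\eta^\dagger\|_\infty\lesssim q^{-4\varrho}=o(n^{-1/2})$.

Use steps $h$ where $Z(qt)$ increases and $h/2$ elsewhere, with $h^2\asymp q^{-5/2}\log n$. Then $\sqrt n\,h^2\to0$ and $\zeta_n=O(\delta_n)$. Put $b_n=h^2q^{1-\varrho}/32\asymp n^{-1/2}\log n$.

At $\eta^\dagger$, the solver is exact for $X_1$, and its one-step error for $X_2$ is $h_j^3(\eta^\dagger)'/12$. The slopes are $\pm q^{1-\varrho}\{1+o(1)\}$, so the accumulated error is $b_nt+o(b_n)$ uniformly in $t$. Consequently
$$y_0=\tilde y_{(\beta_0-b_n,\eta^\dagger)}+o(b_n).$$

The map $\theta\mapsto\tilde y_\theta$ is linear. By the proof of Theorem 3.1, $\hat\theta$ is the ordinary least squares estimator with probability tending to one. By (A.9) and Lemma 4(iii), $\|\tilde y_{(b,a)}\|_n\gtrsim|b|$ on $\mathcal V$ with probability tending to one. So the noise contributes $O_P(n^{-1/2})$ to $\hat\beta$, and the remainder above contributes $o(b_n)$. Thus $\hat\beta-\beta_0=-b_n\{1+o_P(1)\}$. ∎
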